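\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KhR}{\mathrm{KhR}}
\newcommand{\sk}{\mathcal{S}_{0}^{2}}
\newcommand{\skb}{\overline{\mathcal{S}}_{0}^{2,\diamond}}
\newcommand{\del}{\partial}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\End}{End}

\title{An Adjunction Inequality for Khovanov Skein Lasagna Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed surface of genus $g$ and self-intersection greater than $3g$ forces the entire rational Khovanov skein lasagna module with 1-dimensional inputs to vanish, for every boundary link. The same holds for the ordinary skein lasagna module of a simply connected 4-manifold. We also show that vanishing is hereditary: if the module of a 2-handlebody is zero in finitely many specified degrees, then the module of every 4-manifold containing it is zero. Both results come from applying the Batson--Seed deformation to cables of attaching links.
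\end{abstract}

\maketitle

\section{Introduction}

In \cite{MWW22}, Morrison--Walker--Wedrich extended Khovanov homology to an invariant $\sk(X;L)$ of a compact oriented 4-manifold $X$ and a link $L\subset\del X$. Ren--Sullivan--Wedrich--Willis--Zhang \cite{RSWWZ25} later constructed variants $\skb(X;L)$, $\diamond\in\{O,T\}$, whose inputs are 1-handlebodies instead of balls. Handle attachment formulas were established in \cite{MN22,MWW23} for the first invariant and by Montague--Sullivan \cite{MS26} for the others.

Ren--Willis \cite{RW24} showed that $\sk$ detects exotic smooth structures, so it is natural to compare it with gauge theory. A basic feature of the Seiberg--Witten invariants is that they vanish in the presence of a surface whose self-intersection is large relative to its genus. For skein lasagna modules this is known in genus zero. Sullivan--Zhang \cite{SZ24} proved that $\sk(S^2\times S^2)=0$, and Ren--Willis proved that $\sk(X;L)=0$ whenever $X$ contains the $p$-trace of a knot $K$ with $p\geq -TB(-K)$. Here $TB(-K)$ is the maximal Thurston--Bennequin number of the mirror of $K$. This criterion covers spheres of positive square, but its threshold is unbounded already among knots of genus one. Montague--Sullivan \cite[Question 1]{MS26} asked what happens for disk bundles over surfaces of positive genus, and conjectured that $\skb$ vanishes when the Euler number is positive.

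Our main theorem is a vanishing result in every genus.

\begin{theorem}\label{thm:main}
Let $X$ be a compact oriented 4-manifold containing a smoothly embedded, closed, connected, oriented surface $\Sigma$ of genus $g$ with
\[\Sigma\cdot\Sigma>3g.\]
Then, over $\Q$, the following hold for every link $L\subset\del X$:
\begin{enumerate}
\item $\skb(X;L)=0$ for $\diamond\in\{O,T\}$.
\item If $\pi_1(\Sigma)\to\pi_1(X)$ is trivial, for instance if $X$ is simply connected, then $\sk(X;L)=0$.
\end{enumerate}
\end{theorem}

The main difficulty is to kill all lasagna fillings. Suppose some sequence of relations kills the empty filling. These relations cannot be applied in the presence of a second filling, because the surfaces they involve will intersect it. We overcome this using the link splitting deformation of Batson--Seed \cite{BS15}. Once its parameter $y$ is inverted, the two systems of surfaces no longer interact. We then use handle slides to show that a suitable colimit of deformed complexes has no $y$-torsion in its homology, so that inverting $y$ loses nothing.

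The same method gives a general structural result.

\begin{theorem}\label{thm:hereditary}
Let $X$ be obtained from $B^4$ by attaching $m$ 2-handles. Over $\Q$, the following are equivalent:
\begin{enumerate}
\item In skein grading $0$, the module $\sk(X)$ vanishes in the $m+1$ bidegrees $(h,q)=(-i,2i)$, $0\le i\le m$.
\item $\sk(X)=0$.
\item $\sk(X';L')=0$ and $\skb(X';L')=0$ for every 4-manifold $X'\supset X$, every link $L'\subset\del X'$, and $\diamond\in\{O,T\}$.
\end{enumerate}
If $m=1$, these are also equivalent to:
\begin{enumerate}
\item[(4)] The empty filling is zero in $\sk(X)$.
\end{enumerate}
\end{theorem}

In particular, if any one of these modules is non-zero for a pair $(X',L')$, then $\sk(X)\neq0$ for every 2-handlebody $X\subset X'$.

\subsection{Calculations}

Let $D_g(p)$ be the disk bundle of Euler number $p$ over the closed oriented surface of genus $g$. The next corollary proves the conjecture of Montague--Sullivan for all but finitely many Euler numbers in each genus.

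\begin{corollary}\label{cor:bundles}
If $p>3g$, then $\skb(D_g(p);L)=0$ for every link $L$. Moreover, $\skb(X)=0$ for every oriented $S^2$-bundle $X$ over a closed oriented surface.
\end{corollary}

Let $X_p(K)$ be the $p$-trace of a knot $K$, and let $g_4(K)$ be its slice genus.

\begin{corollary}\label{cor:traces}
If $X$ contains $X_p(K)$ with $p>3g_4(K)$, then $\sk(X;L)=0$ for every link $L$.
\end{corollary}

For the right-handed trefoil, this applies when $p\geq4$, while the criterion of \cite{RW24} requires $p\geq6$. For a positive alternating knot of genus one with $c$ crossings, the two ranges are $p\geq4$ and $p\geq c+3$ (see \cite{Ng05}).

\subsection{Future Directions}

We do not prove that the constant in Theorem \ref{thm:main} is optimal, and we do not treat $D_g(p)$ for $0<p\le3g$. Gauge theory suggests the threshold $2g-2$. On the other hand, the number $3$ has appeared before in rational Khovanov homology. Following Hedden--Ording \cite{HO08}, Lewark--Zibrowius \cite{LZ22} show that the Rasmussen invariant of twisted Whitehead doubles of the trefoil jumps at $3$ twists, whereas $\tau$ jumps at $2$. In our proof, $3$ is the global dimension of an algebra of Soergel bimodule maps.

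\begin{question}
Is $\skb(D_g(p))$ non-zero for some $g\geq1$ and $p>2g-2$?
\end{question}

\begin{question}
Does condition (4) of Theorem \ref{thm:hereditary} imply the others when $m\geq2$?
\end{question}

\section{Background}

\subsection{Notation and Conventions}

We work over $\Q$ and follow the grading conventions of \cite{MS26}. All 4-manifolds are smooth, compact and oriented, inclusions between them preserve orientation, and links are framed and oriented. Shifts of the quantum grading are suppressed.

\begin{itemize}
\item $C(T)$ is the $\mathfrak{gl}_2$ Khovanov--Rozansky complex of a tangle diagram $T$, and $H(L)=\KhR_2(L)$. The differential raises the homological degree, and a positive crossing occupies degrees $-1$ and $0$. Oriented cobordisms induce chain maps which are well defined up to homotopy, with no sign ambiguity \cite{Bla10,ETW18}.
\item A dot $x$ has quantum degree $2$. We use Bar-Natan's relations: $x^2=0$, an undotted sphere is $0$, a dotted sphere is $1$, and a neck may be cut at the cost of summing over a dot on either side.
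\item $I$ is the tangle made of two oppositely oriented vertical strands, and $E$ is the cup-cap tangle with the same boundary. We write $a:E\to I$ and $b:I\to E$ for the saddles, and $x_1,x_2$ for dots at the two upper endpoints. Then
\begin{equation}\label{eq:saddles}
ab=x_1+x_2,\qquad (x_1-x_2)a=0,\qquad b(x_1-x_2)=0.
\end{equation}
\item $K(k^+,k^-)$ is the cable of $K$ with $k^+$ positively and $k^-$ negatively oriented strands. The maps $\psi^{[0]}$ and $\psi=\psi^{[1]}$ create a pair of oppositely oriented strands by an undotted and a dotted annulus, respectively. We call the undotted annulus a \emph{cup} and its reverse a \emph{cap}.
\end{itemize}

\subsection{The 2-handle formula}

We use the following form of the formula of \cite{MN22,MWW23}; see \cite[Theorem C]{HRW25} and \cite{RW24}.

\begin{theorem}\label{thm:2handle}
Let $X$ be obtained by attaching 2-handles to $B^4$ along $K=K_1\cup\dots\cup K_m$, and let $L$ be a link disjoint from a tubular neighborhood $\nu(K)$. Capping off with core-parallel disks gives an isomorphism
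\[\bigoplus_{\alpha\in\mathbb{Z}^m}\ \colim_r\, H\big(L\cup K(\alpha^++r,\alpha^-+r)\big)\cong\sk(X;L),\]
where $\alpha^\pm_i=\max(\pm\alpha_i,0)$. For each $K_i$, the transition map applies $\psi$ and then the symmetrizer on the parallel copies of $K_i$.
\end{theorem}

We write $\sk(X;L;\alpha)$ for the summands. The symmetrizer is a linear combination of maps induced by cobordisms in $\nu(K)\times[0,1]$. When $\alpha=0$ and the orientations of the strands alternate, it is the Jones--Wenzl idempotent, which is the identity plus a linear combination of non-empty products of maps $\mathrm{cup}\circ\mathrm{cap}$. Recall also that $\sk$ takes boundary connected sums to tensor products \cite{MN22}.

\subsection{Rozansky--Willis homology}

The modules $\skb$ are spanned by fillings whose inputs are 1-handlebodies, decorated by Rozansky--Willis homology $\KhR^-_{2,\diamond}$. We need the following facts, and only for null-homologous links.

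\begin{itemize}
\item[(RW1)] $\KhR^-_{2,O}$ is a symmetric monoidal functor for link cobordisms in the complement of one 1-handlebody in another, and it restricts to $\KhR_2$ on balls. The type $T$ theory differs from it by a grading shift \cite{RSWWZ25}.
\item[(RW2)] On an admissible diagram, $\KhR^-_{2,O}$ is computed by inserting a Rozansky projector $P$ at each 1-handle. The complex $P$ lies in degrees $\le0$ and has a counit $\epsilon$ to the identity tangle. The cone of $\epsilon$ becomes contractible when composed with a diagram of through-degree zero. Cancelling the 1-handles along the standard longitudes induces $\epsilon$. (See \cite{RSWWZ25} and \cite[Sections 2.1 and 4.5]{MS26}.)
\item[(RW3)] On a bundle with equally many strands in each direction, the complex of $N$ negative full twists is homotopy equivalent to a complex in degrees $\le0$ whose terms in degrees $>-2N$ have through-degree zero (\cite{Roz10}, \cite[Theorem 2.2]{Wil21}).
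\end{itemize}

Let $L\subset\#^kS^1\times S^2$ be admissible and null-homologous, and let $L(N)\subset S^3$ be obtained by replacing each 1-handle with $N$ negative full twists. Apply the diffeomorphism which inserts these twists, and then cancel the 1-handles. This defines a map
\[j_N:\KhR^-_{2,O}(L)\to H(L(N)).\]
By (RW1), it commutes with the annulus maps on cables.

\begin{lemma}\label{lem:approx}
There is a constant $c=c(L)$ such that, for all $N\geq1$, we have $H^i(L(N))=0$ for $i>c$, and $j_N$ is injective in degrees $i>c-2N+1$.
\end{lemma}

\begin{proof}
Let $c$ be the number of crossings in a diagram of $L$. The first claim follows from (RW3). By (RW2) and (RW3), the cone of $\epsilon$ composed with $N$ twists is equivalent to a complex in degrees $\le-2N$. Removing the projectors one at a time, we see that $j_N$ is an isomorphism followed by maps whose cones have homology in degrees $\le c-2N$.
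\end{proof}

\section{The link splitting deformation}

The deformation in this section is due to Batson--Seed \cite{BS15}. We use the formulation by curved complexes of Gorsky--Hogancamp \cite{GH22}; see also \cite{San26} for cobordism maps in this setting.

At a crossing $c$, let $\eta_c$ be the dot-sliding homotopy, given by the foam which reverses the differential at $c$. These operators have degree $-1$, square to zero, anticommute with one another, and commute with dots. They satisfy
\[[d,\eta_c]=x^{\mathrm{out}}_{\mathrm{over}}-x^{\mathrm{in}}_{\mathrm{over}}=x^{\mathrm{in}}_{\mathrm{under}}-x^{\mathrm{out}}_{\mathrm{under}}.\]

\begin{definition}
Let $T$ be a tangle diagram in which each component has a \emph{weight} $w\in\{0,1\}$, and let $y$ be a variable of homological degree $2$. We define $C_y(T)$ to be $C(T)\otimes\Q[y]$ with the operator
\[d_y=d+y\sum_c(w_{\mathrm{over}}-w_{\mathrm{under}})\,\eta_c.\]
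\end{definition}

The sum expressing $d_y^2$ telescopes along each component, leaving $y$ times a signed sum of dots at the endpoints of weight $1$. Thus $C_y$ is compatible with planar gluing, and it is a chain complex when $T$ is a link diagram. In that case we write $H_y(T)$ for its homology. If no crossing involves both weights, then $d_y=d$.

\begin{lemma}\label{lem:lift}
The chain map of a Reidemeister move, a birth, a death, a dot, or a saddle between strands of equal weight lifts to a $\Q[y]$-linear chain map on $C_y$, supported in the disk of the move. For a Reidemeister move, the lift is a homotopy equivalence.
\end{lemma}

\begin{proof}
Only Reidemeister moves need an argument. Let $T,T'$ be the two local tangles. Since $d_y^2$ depends only on the endpoints, the morphisms from $C_y(T)$ to $C_y(T')$ form a finitely generated complex of free $\Q[y]$-modules. Modulo $y$, its homology is that of an unlink and lies in degree $0$. As $y$ has even degree, the $y$-adic spectral sequence degenerates, and reduction modulo $y$ is an isomorphism on $H^0$. Apply this to $(T,T')$ and $(T',T)$ to obtain lifts, and to $(T,T)$ and $(T',T')$ to see that they are homotopy inverse.
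\end{proof}

Hence every movie respecting weights has a lift. We will not need these lifts to be canonical.

Let $\Delta_0,\Delta_1$ be disjoint disks in the plane. For $w\in\{0,1\}$, let $T_w$ be a tangle diagram of weight $w$ outside both disks, with its endpoints on $\del\Delta_w$. Assume that $T_0\cup\Delta_0$ lies in a disk disjoint from $\Delta_1$. Filling each $\Delta_w$ with a bounded complex $\Xi_w$ of oriented crossingless tangles gives complexes $C(T_w;\Xi_w)$ and $C_y(T_0\cup T_1;\Xi_0,\Xi_1)$. When $T_0$ is a link we omit $\Delta_0$ and $\Xi_0$ from the notation.

\begin{lemma}\label{lem:split}
Let $f:\Xi_w\to\Xi'_w$ be a chain map which induces zero on $H(T_w;\Xi_w)$. Then the image of the map induced by $f$ on $H_y(T_0\cup T_1;\Xi_0,\Xi_1)$ is $y$-torsion.
\end{lemma}

\begin{proof}
The deformed complex of a crossing between different weights consists of two resolutions, with a foam in one direction and $\pm y$ times the reverse foam in the other. Changing the crossing moves the factor $\pm y$ from one foam to the other. Once $y$ is inverted, the two complexes are therefore isomorphic, by rescaling one resolution by $\pm y$.

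Change crossings in this way until $T_1$ lies above $T_0$. Then shrink $T_0$ into a collar of $\Delta_0$ by Reidemeister moves outside both disks. Lemma \ref{lem:lift} gives an equivalence
\[C_y(T_0\cup T_1;\Xi_0,\Xi_1)[y^{-1}]\simeq C(T_0;\Xi_0)\otimes C(T_1;\Xi_1)\otimes\Q[y^{\pm1}].\]
It is supported outside the disks, so it commutes with $f$. The claim follows from the K\"unneth theorem.
\end{proof}

Finally, let $G$ be a complex of $\Q[y]$-modules on which $y$ is injective. We have a natural exact sequence
\begin{equation}\label{eq:bockstein}
H^{i+1}(G)\to H^{i+1}(G/y)\to H^i(G)\xrightarrow{\,y\,}H^{i+2}(G).
\end{equation}
We say that a class in $H(G/y)$ \emph{lifts} if it comes from $H(G)$.

\section{2-handlebodies}

In this section we prove Theorem \ref{thm:hereditary}. Let $X$, $K$, $L$ and $\alpha$ be as in Theorem \ref{thm:2handle}.

\subsection{A torsion-free colimit}

Let $K'$ be a framed push-off of $K$, and let $X^+$ be obtained by attaching 2-handles along $K\cup K'$. In $\del X\setminus L$, the link $K'$ is isotopic to a $0$-framed unlink $U$ in a ball. Hence $X^+\cong X\natural(\natural^mS^2\times D^2)$. The map $\sk(X;L)\to\sk(X^+;L)$ is injective, because $\natural^mS^2\times D^2$ embeds in $B^4$ and so has non-zero empty filling.

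Give weight $0$ to $D_r=L\cup K(\alpha^++r,\alpha^-+r)$. Give weight $1$ to $J_s=K'(s,s)$, with alternating orientations. In a diagram, pull a finger of each $K'_i$ through a disk $\Delta_1$ far from $L\cup K$. Let $\chi_i$ be the sum of dots placed in $\Delta_1$ on the $2s$ copies of $K'_i$, each with the sign of its orientation. Let $\theta_1,\dots,\theta_m$ be odd variables of bidegree $(1,-2)$, and define the Koszul complex
\[G_{r,s}=\Big(C_y(D_r\cup J_s)\otimes\Lambda[\theta_1,\dots,\theta_m],\ d_y+\sum_i\theta_i\chi_i\Big).\]
Setting $y$ and all $\theta_i$ to zero sends a class $\gamma\in H(G_{r,s})$ to its \emph{leading term} $\bar\gamma\in H(D_r\cup J_s)$.

The transition maps of Theorem \ref{thm:2handle} lift to chain maps $G_{r,s}\to G_{r+1,s}$ and $G_{r,s}\to G_{r,s+1}$. For the first, apply Lemma \ref{lem:lift} to movies avoiding $\Delta_1$. For the second, present a cup by creating a circle, stretching it along $K'_i$ until both of its ends lie in $\Delta_1$, and applying the saddle $a$ there. Present a cap by the reverse movie. By (\ref{eq:saddles}), the resulting lifts commute strictly with every $\chi_i$.

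A class $v\in H(D_r)$ gives a class in $H(G_{r,0})$. Applying the lift of $\psi^s$ for every $K'_i$, without symmetrizing, we obtain a class $\beta_s(v)\in H(G_{r,s})$.

\begin{proposition}\label{prop:torsionfree}
If $\gamma\in H(G_{r,s})$ is $y$-torsion, then $\bar\gamma$ represents zero in $\sk(X^+;L)$.
\end{proposition}

\begin{proof}
Starting from $G_{r,s}$, increase the two indices alternately, and let $G$ be the colimit of this sequence of complexes. Multiplication by $y$ is injective on $G$. By Theorem \ref{thm:2handle}, the homology of $G/(y,\theta)$ is a summand of $\sk(X^+;L)$. It therefore suffices to show that $H(G)$ has no $y$-torsion.

Compute the double colimit first in $r$, and use the isotopy from $K'$ to $U$. This gives
\[H(G/(y,\theta))\cong\colim_s\sk(X;L\cup J_s;\alpha)\cong\sk(X;L;\alpha)\otimes\colim_sH(U(s,s)),\]
compatibly with the $\chi_i$. For a single unknot, the image of the symmetrizer on $2s$ strands has dimension $2s+1$. On it, $\chi$ acts as a single nilpotent Jordan block, since $\chi^{2s}(1^{\otimes2s})=\pm(2s)!\,x^{\otimes2s}$. Its kernel is spanned by $x^{\otimes2s}=\psi^s(1)$, so the transition maps are injective on these images. The last factor above is therefore $\Q[t_1,\dots,t_m]$, with $\chi_i$ acting as $\del/\del t_i$.

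The Koszul cohomology of these operators on $\Q[t_1,\dots,t_m]$ is $\Q\cdot1$, in $\theta$-degree zero. Filtering by $\theta$-degree, we conclude that the leading term identifies $H(G/y)$ with $\sk(X;L;\alpha)\otimes1$. Each element of this space is the leading term of a class of the form $\beta_s(v)$. Thus every class in $H(G/y)$ lifts, and (\ref{eq:bockstein}) shows that $y$ is injective on $H(G)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hereditary}}

The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) and (2)$\Rightarrow$(4) are immediate.

\begin{proof}[Proof that (1) implies (3)]
Let $\mathcal{G}_s=C(J_s)\otimes\Lambda[\theta]$ be the undeformed Koszul complex of $J_s$ alone. Filtering by $\theta$-degree gives a spectral sequence from $\sk(X;\emptyset;0)\otimes\Lambda[\theta]$ to $\colim_sH(\mathcal{G}_s)$. By (1), the former vanishes in bidegree $(0,0)$. Hence the image of $1\in H(\mathcal{G}_0)$ in $H(\mathcal{G}_s)$ is zero for some $s$.

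We claim that this image is $\beta_s(1)$. It suffices to check, for every $s$, that each cap kills $\beta_s(1)$, for then the symmetrizers fix it. Let $O_s$ be the unlink obtained from $J_s$ by replacing each of its $ms$ pairs of strands in $\Delta_1$ with $E$. The class $\beta_s(1)$ is the image of $1^{\otimes ms}\in H(O_s)$ under the chain map
\[f=(ax_1)^{\otimes ms},\]
which is supported in $\Delta_1$. A cap joining strands of two different pairs composes with $f$ to zero, since it places two dots on one sheet. A cap on a single pair replaces one factor $ax_1$ by $bax_1$, which places two dots on one component of $O_s$ and so vanishes on $H(O_s)$. This proves the claim.

The image of $H(O_s)$ under $f$ is spanned by $\beta_s(1)$, so $f$ induces zero. Now let $L$, $\alpha$, $r$ and $v\in H(D_r)$ be arbitrary. The class $\beta_s(v)$ lies in the image of $f$, so it is $y$-torsion by Lemma \ref{lem:split}. Its leading term represents the image of $v$ in $\sk(X^+;L)$, which is zero by Proposition \ref{prop:torsionfree}. Therefore $\sk(X;L)=0$ for every $L$.

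Finally, let $X\subset X'$, where we may assume $X$ lies in the interior. The manifold $X$ is a regular neighborhood of a 2-complex, and the inputs of a filling of $(X',L')$ are neighborhoods of complexes of dimension at most $1$. After an isotopy, the inputs miss $X$ and the skein is transverse to $\del X$. The part of the filling inside $X$ is then an element of some $\sk(X;L)=0$. The relations defining this module hold in $\sk(X';L')$ and in $\skb(X';L')$, so the filling is zero.
\end{proof}

\begin{proof}[Proof that (4) implies (1) when $m=1$]
We exchange the roles of $K$ and $K'$. Take $L=\emptyset$ and $\alpha=0$. The symmetrizers fix $\psi^r(1)$, so (4) gives $\psi^r(1)=0$ in $H(D_r)$ for some $r$.

Suppose that $\sk(X;\emptyset;0)=\colim_sH(J_s)$ is non-zero. Since $\chi_1$ is locally nilpotent, there is a class $v\in H(J_s)$ with $\chi_1v=0$ which is non-zero in the colimit. As $m=1$, it is the leading term of a class in $H(G_{0,s})$. Apply a lift of $\psi^r$ along $K$ to obtain $\gamma\in H(G_{r,s})$. This class lies in the image of $(ax_1)^{\otimes r}$, performed in a small disk $\Delta_0$ on $K$. By Lemma \ref{lem:split} it is $y$-torsion, so $\bar\gamma$ is zero in $\sk(X^+)$. But $\bar\gamma$ represents the image of $v$ under the inclusion of the trace of $K'$ in $X^+$, which is injective on $\sk$. This is a contradiction.
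\end{proof}

\section{Doubled knots}

To handle 1-handles, we need a version of the preceding argument in which the number of annuli is bounded explicitly. This section gives such a version for a single pair of strands, and then verifies its hypothesis using a Seifert surface.

\subsection{A nilpotence bound}

For a framed knot $K\subset S^3$, let $T_K$ be the four-ended tangle obtained from $K(1,1)$ by removing a copy of $I$. Filling it with $I$ gives $K(1,1)$, and filling it with $E$ gives an unknot $O$. Consider the complex
\[\Pi=\big(I\xrightarrow{\,x_1-x_2\,}I\xrightarrow{\ b\ }E\big)\]
in degrees $0,1,2$. By (\ref{eq:saddles}), the saddle $a$ defines a chain map $E\to\Pi$.

\begin{definition}
A framed knot $K$ is \emph{null} if $ax_1:H(T_K;E)\to H(T_K;\Pi)$ is zero.
\end{definition}

\begin{proposition}\label{prop:nilpotence}
Let $K$ be null and let $L\subset S^3\setminus\nu(K)$ be a link. Put $L_r=L\cup K(r,r)$, and suppose that $H^i(L_0)=H^i(L_1)=0$ for $i>c$. If $M\geq0$ and $h+2M\geq c+2$, then
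\[\psi^{2M+1}:H^h(L_0)\to H^h(L_{2M+1})\]
is zero.
\end{proposition}

\begin{proof}
Let $J$ be one more pair of oppositely oriented parallel copies of $K$, called strands $1$ and $2$. Give $J$ weight $1$ and $L_r$ weight $0$, and pull a finger of $J$ through a distant disk $\Delta_1$. Set $G_r=C_y(L_r\cup T_K;\Pi)$. Let $\psi:G_r\to G_{r+1}$ be a lift of the map creating a new pair next to strand $2$.

\emph{Step 1: a neck-cutting identity.} We work with maps $H(L_r\cup J)\to H(L_{r+1}\cup J)$. Call the new strands $3$ and $4$. Let $Z$ be the map which moves strand $2$ to position $4$ and creates strands $2$ and $3$ by a cup. Joining these two annuli by a tube gives the same surface, up to isotopy, as joining the identity annulus on strand $2$ to the cup $\psi^{[0]}$. Cutting the two necks gives the relation
\[\psi+x_2\psi^{[0]}=x_2Z+Zx_2\]
of the dotted Temperley--Lieb category \cite{Rus09,HRW25}. Put $S=Z-\frac12\psi^{[0]}$. Then $\psi=x_2S+Sx_2$, and $S$ commutes with $x_1$. Hence
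\begin{equation}\label{eq:slide}
\psi=(x_2+x_1)S+S(x_2-x_1)=(x_2-x_1)S+S(x_2+x_1).
\end{equation}

\emph{Step 2: the image of $\psi^2:H(G_r/y)\to H(G_{r+2}/y)$ consists of classes which lift.} The unknot $O$ is split from $L_r$, so every class in $H(L_r\cup O)$ lifts to $H_y(L_r\cup O)$ by Lemma \ref{lem:lift}. Consequently, a class in $H(G_r/y)$ lifts if it comes from $a:E\to\Pi$ or from the last term of $\Pi$.

Let $(w_0,w_1,w_2)$ be a cycle in $G_r/y$. Then $(x_1-x_2)[w_0]=0$, so (\ref{eq:slide}) and (\ref{eq:saddles}) give $\psi[w_0]=abS[w_0]$. After applying $\psi$ and subtracting a class which lifts, we are left with the class of a cycle $(0,w_1',w_2')$. Now $b[w_1']=0$, so $(x_1+x_2)[w_1']=0$, and (\ref{eq:slide}) gives $\psi[w_1']=(x_2-x_1)S[w_1']$. After a second application of $\psi$, our cycle is thus homologous to one of the form $(0,0,w_2'')$, and its class lifts.

By (\ref{eq:bockstein}), it follows that $\psi^2$ kills $\ker y\subset H(G_r)$. By induction, $\psi^{2M}$ kills $\ker y^M$.

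\emph{Step 3: conclusion.} Let $v\in H^h(L)$, choose a lift $\hat v\in H_y(L\cup O)$ of $v\otimes1$, and put $\gamma=ax_1\hat v\in H^h(G_0)$. Since $K$ is null, $\gamma$ is $y$-torsion by Lemma \ref{lem:split}. We have $H^i(G_0/y)=0$ for $i>c+2$, so by (\ref{eq:bockstein}) multiplication by $y$ is injective on $H^i(G_0)$ for $i\geq c+2$. Hence $y^M\gamma=0$, and so $\psi^{2M}\gamma=0$. Reducing modulo $y$ and projecting to the first term of $\Pi$ gives $\psi^{2M+1}v=0$.
\end{proof}

\subsection{Soergel bimodules}

Let $R=\Q[u]$ and $B=\Q[u,u']/(u^2-u'^2)$. We regard $B$ as an $R$-bimodule, with $u$ and $u'$ giving the left and right actions, and identify $R$ with $B/(u-u')$. Let $\mu:B\to R$ be the quotient map, let $\iota:R\to B$ send $1$ to $(u+u')/2$, and let $z=u-u'\in\End(B)$.

There is a monoidal functor $F$ from direct sums of tensor powers of $B$ to crossingless tangles and dotted cobordisms \cite{EK10,Vaz10}, with
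\[F(R)=I,\qquad F(B)=E,\qquad F(\mu)=a,\qquad F(\iota)=b.\]
It sends the map $B\to B\otimes_RB$, $1\mapsto1\otimes1$, to the birth of a circle. It sends $u,u'\in\End(B)$ to twice the dots on the two arcs of $E$.

Let $\Theta=(B\xrightarrow{z}B\xrightarrow{\mu}R)$, in degrees $0,1,2$, be the Rouquier complex of the full twist. It is invertible up to homotopy, and $B\otimes_R\Theta\simeq B$. For $k\geq1$ we have the standard descriptions
\begin{equation}\label{eq:theta}
\begin{aligned}
\Theta^k&\simeq\big(\underline{B}\xrightarrow{u-u'}B\xrightarrow{u+u'}\cdots\xrightarrow{u-u'}B\xrightarrow{\mu}R\big),\\
\Theta^{-k}&\simeq\big(R\xrightarrow{\iota}B\xrightarrow{u-u'}\cdots\xrightarrow{u+u'}B\xrightarrow{u-u'}\underline{B}\big).
\end{aligned}
\end{equation}
Each has $2k$ copies of $B$, and the underlined term is in degree $0$. The complex of a positive full twist on the oppositely oriented strands of $I$ is equivalent to $F(\Theta)$ \cite{Kra09}. So raising the framing of $K$ by one composes $C(T_K)$ with $F(\Theta)$.

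\begin{lemma}\label{lem:dimension}
The algebra $A=\End(R\oplus B)$ has a graded resolution $\mathcal{K}$ by finitely generated projective $A$-bimodules, lying in degrees $[-3,0]$, with
\[\mathcal{K}^0=(Ae_R\otimes e_RA)\oplus(Ae_B\otimes e_BA).\]
Here $e_R$ and $e_B$ are the projections to the two summands.
\end{lemma}

\begin{proof}
A basis of $A$ is given by $e_R$, $e_B$, the non-empty alternating words in $\iota$ and $\mu$, and the positive powers of $z$. Thus $A$ is the path algebra on $\iota,\mu,z$ modulo $z\iota=\mu z=0$. It is positively graded over $\Q e_R\oplus\Q e_B$, and
\[A\mu\cong Ae_R,\qquad Az\cong Ae_B/A\mu,\qquad A\iota\cong Ae_B/Az.\]
These modules have projective dimension at most $0$, $1$ and $2$. The two graded simple modules are $Ae_R/A\iota$ and $Ae_B/(A\mu\oplus Az)$, so they have projective dimension at most $3$. The minimal graded bimodule resolution of $A$ therefore has length at most $3$.
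\end{proof}

\subsection{Seifert surfaces}

\begin{proposition}\label{prop:seifert}
If $K\subset S^3$ bounds a Seifert surface of genus $g$ and has framing $p>3g$, then $K$ is null.
\end{proposition}

\begin{proof}
Let $T$ be the tangle $T_K$ for the zero framing. The strip between its two strands gives a cobordism $\sigma:E\to T$. The induced map $H(E;E)\to H(T;E)$ merges two unknots into one, and so is surjective. In Steps 1--3 we show that $\sigma$ factors, up to homotopy, as
\begin{equation}\label{eq:factor}
F(B)\to F(\Theta^{-3g})\to C(T),
\end{equation}
where the first arrow is the image under $F$ of a chain map. For $g=0$ we have $\sigma=F(\mu)$, so assume $g\geq1$.

\emph{Step 1: a complex for each band.} Let $*$ be the anti-automorphism of $A$ which exchanges $\iota$ with $\mu$ and sends $z$ to $-z$. On $e_BAe_B=B$ it exchanges $u$ and $u'$. Let $V=R\oplus B$, a left $A$-module, and let $V^*$ be the same space made into a right module through $*$. Define
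\[\mathcal{B}=V^*\otimes_A\mathcal{K}\otimes_AV.\]
Its terms are sums of products $M\otimes_\Q M'$ with $M,M'\in\{R,B\}$. Since $V\cong Ae_B$ and $V^*\cong e_BA$, the homology of $\mathcal{B}$ is $e_BAe_B=B$, in degree $0$, generated by $1\otimes1\in B\otimes_\Q B$. On this homology, the variables $u,u'$ of one factor act as the variables $u',u$ of the other.

\emph{Step 2: cutting the bands.} Present the Seifert surface as a disk with $2g$ bands, and take the strands of $T$ to be the two normal push-offs of its boundary. Cutting every band leaves a disk. The boundary of this disk, opened at the same point as $K$, is a trivial long knot which passes the $n=4g$ cut ends in some order. Number the ends accordingly, and let $i\mapsto i^*$ exchange the two ends of each band.

In the double of this long knot, insert a tangle $F(M_i)$ at the $i$th end, where $M_i\in\{R,B\}$. A single isotopy, independent of the $M_i$, carries the result to $F(M_1\otimes_R\dots\otimes_RM_n)$.

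Near a cut, $T$ has four parallel strands, and the inserted tangles close these off on either side by crossingless matchings. If $M_i=M_{i^*}$, the two matchings are mirror images, and two saddles give a cobordism back to the four parallel strands. A morphism between matchings on one side can be slid across these saddles to the other side, where it becomes its reflection. This reflection is $*$. Indeed, it reverses saddles, and since the surface is orientable, each edge of the band enters one cut end and leaves the other, so $u$ and $u'$ are exchanged. The kernel of $\mathcal{K}^0\to A$ is generated by the elements expressing these slides. Hence the saddles define a chain map from the image of $\mathcal{B}$ to the four parallel strands.

Take one copy of $\mathcal{B}$ for each band, and let $\mathcal{M}$ be their tensor product over $\Q$. Let $Y$ be obtained from $\mathcal{M}$ by replacing each summand $M_1\otimes_\Q\dots\otimes_\Q M_n$ with $M_1\otimes_R\dots\otimes_RM_n$. It is a complex of bimodules in degrees $[-6g,0]$.

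Inserting $\mathcal{B}$ at every cut gives a bicomplex whose total complex is equivalent to $F(Y)$. To see this, use the isotopy above to replace each column by a crossingless tangle. Functoriality identifies the resulting differentials, and there are no higher terms because each column now lies in degree $0$. The saddles therefore give a chain map $F(Y)\to C(T)$.

Let $\upsilon:B\to Y$ send $1$ to $1\otimes\dots\otimes1\in B^{\otimes_Rn}\subset Y^0$. The composite $F(B)\to F(Y)\to C(T)$ creates $n-1$ circles, stretches them along $K$, and joins them by $n$ saddles. This cobordism is the strip $\sigma$.

\emph{Step 3: a map from $\Theta^{-3g}$.} Let $Q=\Q[u_1,u_1',\dots,u_n,u_n']$, acting on the $n$ factors of $\mathcal{M}$. Put $Q_0=Q/(u_i-u'_{i^*}:1\le i\le n)$. By Step 1, $\mathcal{M}$ is a resolution of the quotient $H^0(\mathcal{M})=Q_0/(u_i^2-u_i'^2)$. Let
\[\mathcal{L}=Q\otimes\Lambda[\varepsilon_1,\dots,\varepsilon_{n-1}],\qquad d\varepsilon_i=u_i'-u_{i+1}.\]
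We have maps of dg $\mathcal{L}$-modules
\begin{equation}\label{eq:zigzag}
R\xleftarrow{\ \sim\ }\mathcal{L}\otimes_QQ_0\longrightarrow\mathcal{L}\otimes_QH^0(\mathcal{M})\xleftarrow{\ \sim\ }\mathcal{L}\otimes_Q\mathcal{M}\xrightarrow{\ \sim\ }Y,
\end{equation}
where the $\varepsilon_i$ act by zero on $R$ and on $Y$. The last arrow is a quasi-isomorphism because $R$ and $B$ are free over $R$. For the first, note that $Q_0$ is a polynomial ring with one variable for each of the $n$ band edges. The forms $u_i'-u_{i+1}$ are the differences of variables which are consecutive along the long knot $K$. They are therefore linearly independent, and the quotient by them is $R$.

Consider $\zeta=\sum_{i=1}^{n-1}\varepsilon_i(u_i'+u_{i+1})$. It satisfies
\[d\zeta=u_1^2-u_n'^2-\sum_{i=1}^n(u_i^2-u_i'^2).\]
The last sum vanishes on $\mathcal{M}$ term by term, and it vanishes in $Q_0$ because $u_i=u'_{i^*}$. So (\ref{eq:zigzag}) is a diagram of dg modules over $\Q[u_1,u_n']\otimes\Lambda[\zeta]$, with $d\zeta=u_1^2-u_n'^2$. This dg algebra maps quasi-isomorphically onto $B$, and it acts on $R$ and $Y$ through $B$. We obtain a morphism $R\to Y$ in the derived category of $B$-modules, sending $1$ to the class of $\upsilon(1)$.

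Represent this morphism by a chain map from the free resolution
\[\cdots\xrightarrow{u-u'}B\xrightarrow{u+u'}B\xrightarrow{u-u'}\underline{B}\]
of $R$. Since $Y$ vanishes below degree $-6g$, the chain map factors through the truncation which has the cokernel $B/(u-u')=R$ in degree $-6g$. By (\ref{eq:theta}), this truncation is $\Theta^{-3g}$. The restriction to $\underline{B}$ is homotopic to $\upsilon$. Together with Step 2, this proves (\ref{eq:factor}).

\emph{Step 4: adding the framing.} Compose every term of (\ref{eq:factor}) with $F(\Theta^p)$, and use $B\otimes_R\Theta^p\simeq B$. We obtain chain maps
\[E\xrightarrow{F(\rho)}F(\Theta^{p-3g})\longrightarrow C(T_K)\]
whose composite $\sigma_p$ is still surjective on $H(-;E)$. Since $p-3g\geq1$, the description (\ref{eq:theta}) shows that $\rho:B\to\Theta^{p-3g}$ is multiplication by an element of $\ker(u-u')=(u+u')B$. Hence every term of $F(\rho)$ carries a dot.

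The image of $ax_1:C(E;E)\to C(E;\Pi)$ is spanned by the cycle $(x,0,0)$, where $x\in C(E;I)=\Q[x]/(x^2)$. Any dot kills this cycle. Therefore $ax_1\sigma_p=\sigma_pax_1=0$ on homology, and $K$ is null.
\end{proof}

\section{Surfaces in 4-manifolds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $p=\Sigma\cdot\Sigma$, and consider any lasagna filling of $(X,L)$. After an isotopy, its inputs miss $\Sigma$ and its skein is transverse to $\Sigma$. A thin tubular neighborhood of $\Sigma$ then meets the filling only in finitely many fiber disks.

Remove from $\Sigma$ a small disk away from these fibers, and call the result $\Sigma^\circ$. The tubular neighborhood is the union of
\[W=\Sigma^\circ\times D^2\cong\natural^{2g}S^1\times B^3\]
and a 2-handle attached along $K=\del\Sigma^\circ\times\{0\}$. The knot $K$ bounds a copy of $\Sigma^\circ$ in $\del W$, relative to which its framing is $p$. Let $L_0\subset\del W$ be the boundary of the fiber disks, and let $v\in\KhR^-_{2,O}(L_0)$ be the class they define. It has homological degree $0$. Put $L_r=L_0\cup K(r,r)$. All of these links are null-homologous.

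We claim that $\psi^r(v)=0$ in $\KhR^-_{2,O}(L_r)$ for some $r$. The Seifert surface retracts to a graph, so we may assume that it misses the standard longitudes of $\del W$ and that $L_0\cup K$ is admissible. For every $N$, the image of $K$ in $S^3$ after inserting $N$ twists then bounds a Seifert surface of genus $g$ and has framing $p$. It is null by Proposition \ref{prop:seifert}.

By Lemma \ref{lem:approx}, there is a constant $c\geq0$, independent of $N$, above which $H(L_0(N))$ and $H(L_1(N))$ vanish. Fix $M$ with $2M\geq c+2$ and put $r=2M+1$. Proposition \ref{prop:nilpotence} gives
\[j_N\psi^r(v)=\psi^rj_N(v)=0\qquad\text{for all }N.\]
Now apply Lemma \ref{lem:approx} to the fixed link $L_r$. For large $N$, the map $j_N$ is injective in degree $0$, which proves the claim.

Add to the filling $r$ unknotted dotted spheres, each the boundary of a thickened core-parallel disk of the 2-handle. This does not change its class. We may arrange that each sphere consists of two core-parallel disks and a dotted annulus in a collar of $\del W$. Enclosing $W$ now produces an input labeled by $\psi^r(v)=0$. By (RW1), this holds in both the type $O$ and the type $T$ theory, which proves (1).

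For (2), begin with a filling whose inputs are balls and modify it in the same way. If $\pi_1(\Sigma)\to\pi_1(X)$ is trivial, the core graph of $W$ is null-homotopic in $X$. Homotopic embeddings of a graph in a 4-manifold are isotopic, so $W$ lies in the interior of a smooth 4-ball $W'\subset X$. After shrinking the other inputs and perturbing $W'$, we may assume that $\del W'$ misses all inputs and is transverse to the skein. Enclose $W'$. By (RW1), the resulting label in $\KhR_2$ can be computed by first evaluating the part of the filling inside $W$. That part evaluates to $\psi^r(v)=0$, so the filling is zero in $\sk(X;L)$.
\end{proof}

\section{Calculations}

\begin{proof}[Proof of Corollary \ref{cor:bundles}]
For $D_g(p)$, apply Theorem \ref{thm:main}(1) to the zero section. An oriented $S^2$-bundle over a surface has a section. Adding fibers to it and smoothing the intersections preserves its genus and raises its self-intersection by $2$ for each fiber, so the theorem applies again.
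\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:traces}]
Cap off a minimal genus slice surface with the core of the 2-handle. This gives a closed surface of genus $g_4(K)$ and self-intersection $p$ in the simply connected submanifold $X_p(K)\subset X$. Now apply Theorem \ref{thm:main}(2).
\end{proof}

\end{document}
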